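# Cluster expansion formulas for $SL_n$ and double dimer covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musiker and Schiffler expanded the cluster variables of an unpunctured surface as sums over perfect matchings. This is the case $n=2$ of the Fock–Goncharov cluster structure for $SL_n$. For every $n$ we give a closed, positive formula, with principal coefficients, for every variable of one triangulation in the cluster of another. Variables on arcs are sums over perfect matchings. Variables inside triangles are sums over double dimer covers with a local connectivity condition. On a polygon the formula is cancellation-free and applies to mixed determinants of any number of flags. It therefore solves the multidimensional octahedron recurrence for initial data on an arbitrary triangulation.

## 1. Introduction

Let $T$ be a triangulation of an unpunctured surface and let $\gamma$ be an arc. Musiker and Schiffler [MS] proved that
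$$x_\gamma=\frac1{x_{i_1}\cdots x_{i_d}}\sum_M w(M)\,y(M),$$
where $M$ runs over the perfect matchings of a snake graph and $y(M)$ is given by a height function.

### Previous results

This formula has been extended to punctured surfaces [MSW, W], reformulated using labelled posets [OY], quantized [H], and extended to punctured orbifolds [BKKOY]. All of these results belong to the $SL_2$ theory.

Fock and Goncharov [FG] attach to $T$ a seed for every $SL_n$. Changes of triangulation are governed by the multidimensional octahedron recurrence. The expansions of cluster variables are positive by [LS]. Henriques and Speyer [HS, §1.2] call it a major problem to give combinatorial formulas for the Laurent polynomials of this recurrence. The best results I know are the following.

* Speyer [S] solved the case of four flags by perfect matchings.
* Claussen and Ovenhouse [C] gave $T$-path expansions for configurations of flags when the initial triangulation is a fan.
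* Dinh and Ip [DI] gave a path model for the flip of a quadrilateral, recurrences for polygons (explicit for $SL_2$ and $SL_3$), and term counts for all $n$.
* *Twisted* Plücker coordinates are dimer partition functions [MaS, MuS]; see also [CL] for dimers on plabic fences. For $\mathrm{Gr}(3,m)$, untwisted Plücker coordinates have single or double dimer formulas [EMW, Proposition 4.3].

### What is new

* **Theorem 1** is a non-recursive formula for every $n$, every number of flags, every triangulation and every term of the recurrence. It determines each coefficient exactly, and each is a power of $2$.
* **Theorem 2** extends the formula of [MS], including its height function and $g$-vector, from $SL_2$ to $SL_n$ on marked surfaces.
* **Proposition 3** shows that the labelled-poset formulas of the $SL_2$ theory cannot extend even to $SL_3$.

The single dimer statement, Theorem 1(b), is close to the known network and twist formulas. The main new ingredient is the model in Theorem 1(a).

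We do not treat initial seeds other than those of triangulations, nor tagged arcs or self-folded triangles. For $n\ge3$ there are in general further cluster variables that are not mixed determinants, and we do not treat those either.

Several ideas are borrowed. The linear forms of §3 come from the snake construction in [FG, §9], and our graph is a version of Goncharov's ideal web [G]. The connectivity condition inside a triangle is the tripartite pairing of Kenyon and Wilson [KW]. Reading a product of two minors as a sum over double dimers follows [L, EMW]. The passage to the universal cover is as in [MS].

## 2. Statements

### 2.1 Mixed determinants

Fix $n\ge2$. Let $P$ be a polygon with vertices $1,\dots,m$ in clockwise order, and let $p^+$ be the vertex after $p$. Let $T$ be a triangulation of $P$. Its *arcs* are its diagonals and the boundary sides of $P$.

A *multi-index* is a vector $a\in\mathbb Z_{\ge0}^m$, and $|a|=\sum a_p$. We identify the vertex $p$ with the $p$-th unit vector, so that $b+p+q$ and $kp+(n-k)q$ are multi-indices.

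Attach to each vertex $p$ a generic matrix $(v_{p,1},\dots,v_{p,n})\in SL_n$. Put
$$v^a=\bigwedge_{p=1}^m\,(v_{p,1}\wedge\dots\wedge v_{p,a_p}),\qquad \Delta_a=\det v^a\quad(|a|=n).$$
Thus $\Delta_{np}=1$. For $|b|=n-2$ and $p<q<r<s$, the three-term Plücker relation gives the multidimensional octahedron recurrence
$$\Delta_{b+p+r}\Delta_{b+q+s}=\Delta_{b+p+q}\Delta_{b+r+s}+\Delta_{b+q+r}\Delta_{b+p+s}.\tag{1}$$

A *lattice point* of $T$ is a multi-index $u$ with $|u|=n$ that is supported on a triangle of $T$ and is not of the form $np$. We draw it at barycentric coordinates $u/n$. It is *frozen* if it lies on the boundary of $P$, and *mutable* otherwise. The initial variables are $x_u=\Delta_u$. They are algebraically independent [FG, §9].

For a triangle $t$ or an arc $pq$ of $T$, let $X_t$ or $X_{pq}$ be the product of the $x_u$ over its relative interior. For $0\le\alpha\le n$ put
$$R(p,q;\alpha)=\prod_{\alpha<i<n}x_{ip+(n-i)q}.$$

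### 2.2 The graphs

For each triangle $t=\{p,q,r\}$, define a honeycomb graph $H_t$ as follows.

* Its white vertices are the multi-indices $z$ supported on $t$ with $|z|=n-1$.
* Its black vertices are the multi-indices $b$ supported on $t$ with $|b|=n-2$.
* Each $b$ is joined to $b+p$ by an edge of weight $x_{b+q+r}$, and symmetrically to $b+q$ and $b+r$.

This is the dual graph of the subdivision of $t$ into $n^2$ small triangles. It has $n$ more white vertices than black vertices. Honeycombs of different triangles are disjoint.

Each arc of $T$ has $n$ *slots*, namely the multi-indices $z$ with $|z|=n-1$ supported on it. A *connector* in the slot $z$ is an extra black vertex drawn on the arc. It is joined, by an edge of weight $1$, to the white vertex $z$ of each triangle adjacent to the arc.

Let $|a|=n$. The plane bipartite graph $G_a$ consists of

* all the honeycombs;
* a connector in every slot of every diagonal;
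* on each boundary side $pp^+$, a connector in each slot $z$ with $z_p\ge a_p$.

If $a=kp+(n-k)q$ with $p\ne q$ and $0<k<n$, we also define $G'_a$. It is the same graph, except that boundary connectors are kept only on $pp^+$ and $qq^+$.

A *cover* of $G_a$ is a multiset $D$ of edges that meets each connector once and every other vertex twice. It is a disjoint union of doubled edges, cycles, and paths joining two connectors, and each component lies in one triangle.

A cover is **admissible** if no path has both ends on the same arc of $T$. Let $\ell(D)$ be the number of cycles, not counting doubled edges. Let $\mathrm{wt}(D)$ be the product of the edge weights, with multiplicity.

Finally, put $R_p=R(p,p^+;a_p)$ and
$$C_a=\prod_tX_t^2\ \prod_dX_d\ \prod_{p=1}^mR_p,\qquad C'_a=R_pR_q\prod_tX_t\ \prod_dX_d .$$
Here and below, $t$ runs over the triangles of $T$ and $d$ over its diagonals.

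**Theorem 1.**

(a) For every multi-index $a$ with $|a|=n$,
$$\Delta_a=\frac1{C_a}\sum_D2^{\ell(D)}\,\mathrm{wt}(D),$$
summed over the admissible covers of $G_a$.

(b) If $a=kp+(n-k)q$ with $0<k<n$, then also
$$\Delta_a=\frac1{C'_a}\sum_M\mathrm{wt}(M),$$
summed over the perfect matchings of $G'_a$.

(c) In each sum, different terms have different monomials. Hence every nonzero coefficient of $\Delta_a$ is a power of $2$, and in case (b) it equals $1$.

The right-hand sides do not depend on which vertex is numbered $1$.

### 2.3 Heights

A *configuration* means an admissible cover of $G_a$ or a perfect matching of $G'_a$. It is *packed* if the following holds for every triangle $t$ and every side of $t$, traversed clockwise from $p$ to $q$: the connectors on that side that are matched into $t$ occupy the slots nearest to $p$. Lemma 8 shows that each of the two models has exactly one packed configuration $D_-$.

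The bounded faces of our graphs correspond to the mutable lattice points $u$. They are hexagons inside triangles and octagons across diagonals.

Let $\partial_u$ be the function on edges that is alternately $+1$ and $-1$ around the face $u$ and is zero elsewhere. Its sign is fixed as follows. Whenever $u=b+p+q$ in a triangle with clockwise vertices $(p,q,r)$, it equals $+1$ on the edge from $b$ to $b+p$. Going once around the face shows that these requirements agree.

For any configuration $D$, the function $D-D_-$ sums to zero at each vertex. With edges oriented from black to white, it is an integer $1$-cycle of a plane graph. So there are unique integers $h_u(D)$, the *heights*, such that
$$D-D_-=\sum_uh_u(D)\,\partial_u .$$
Write $y^{h(D)}=\prod_u y_u^{h_u(D)}$.

Let $a^t$ be obtained from $a$ by sliding each unit counterclockwise along the boundary of $P$ until it is at a vertex of $t$. Define $a^d$ in the same way, using the endpoints of $d$. With the convention $x_{np}=1$, put
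$$\mu_a=\prod_t x_{a^t}\Big/\prod_d x_{a^d}.$$

### 2.4 Surfaces

Let $S$ be a compact oriented marked surface, possibly with punctures. Let $T$ be an ideal triangulation without self-folded triangles. Lattice points are defined triangle by triangle.

For each black honeycomb vertex $b$ and each clockwise ordering $(p,q,r)$ of the corners of its triangle, draw an arrow $b+q+r\to b+p+q$. This is the Fock–Goncharov quiver. Put
$$B_{vu}=\#\{v\to u\}-\#\{u\to v\},\qquad \hat x_u=\prod_vx_v^{B_{vu}}.$$
Let $\mathcal A_n(T)$ be the cluster algebra of this quiver, with frozen boundary variables and with principal coefficients $y_u$. We use two published facts.

**(F1)** [FG, §10] The flip of the diagonal $pr$ of a quadrilateral $(p,q,r,s)$ is a sequence of mutations at vertices inside the quadrilateral, ending at the quiver of the new triangulation. There is one mutation for each $b$ with $|b|=n-2$ supported on the quadrilateral, in order of increasing $b_q+b_s$. It replaces the label $b+p+r$ by $b+q+s$. At that moment this vertex has four arrows to or from other labelled vertices. Those at $b+p+q$ and $b+r+s$ point one way, and those at $b+q+r$ and $b+p+s$ point the other way. So the exchange relation at $y=1$ is (1).

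**(F2)** [FZ, Proposition 5.6 and Corollary 6.3], [DWZ, Theorem 1.7] Every cluster variable has the form $\mu\,F\big((y_u\hat x_u)_u\big)$, where $\mu$ is a Laurent monomial in the $x_v$ and $F$ is a polynomial with constant term $1$. In every seed, the entries of a column of the extended exchange matrix in the $y$-rows are all $\ge0$ or all $\le0$.

Let $T'$ be obtained from $T$ by flips through triangulations without self-folded triangles. If $S$ is unpunctured, every triangulation $T'$ arises in this way. Let $\xi\in\mathcal A_n(T)$ be the variable at a lattice point of $T'$.

Lift $T$ to a triangulation $\widetilde T$ of the universal cover of $S$ minus its marked points. The lattice point lifts to a multi-index $a$ supported on two or three ideal vertices. Let $P$ be any polygon made of finitely many triangles of $\widetilde T$ that has these among its vertices. Let $\pi$ replace each $x_u$ and $y_u$ of $P$ by the variable of the image of $u$ in $S$.

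**Theorem 2.** All heights are nonnegative, and
$$\xi=\pi\Big(\frac1{C_a}\sum_D2^{\ell(D)}\,\mathrm{wt}(D)\,y^{h(D)}\Big),$$
summed over the admissible covers of $G_a$. If the lattice point lies on an arc of $T'$, then also
$$\xi=\pi\Big(\frac1{C'_a}\sum_M\mathrm{wt}(M)\,y^{h(M)}\Big),$$
summed over the perfect matchings of $G'_a$. The $F$-polynomial of $\xi$ is $\pi\big(\sum_D2^{\ell(D)}y^{h(D)}\big)$. Its $g$-vector is the vector of exponents of the mutable variables in $\pi(\mu_a)$.

For $n=2$, take $P$ to be the union of the triangles crossed by a lift of $\gamma$. Then $\pi(C'_a)=x_{i_1}\cdots x_{i_d}$. The graph $G'_a$ is not the snake graph. But on $P$ our second formula and that of [MS] expand the same variable over the same denominator, so they have the same terms.

**Proposition 3.** Let $n=3$, and let $T$ be the triangulation of the hexagon with diagonals $24,46,26$. The $F$-polynomial of $\det(v_{1,1},v_{3,1},v_{5,1})$ is not of the form $\sum_O\prod_{i\in O}y_{\lambda(i)}$, where $O$ runs over the order ideals of a finite poset. This holds even if the labelling $\lambda$ may repeat labels.

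## 3. One triangle

For $|z|=n-1$, define a linear form $f_z(v)=\det(v^z\wedge v)$.

Number the slots of an arc $pq$ by $[n]=\{1,\dots,n\}$, starting from its smaller endpoint. Let $f^{pq}_1,\dots,f^{pq}_n$ be the corresponding forms. By the next lemma they are a basis, so we can define vectors $e^{pq}_k$ by
$$f_j^{pq}(e_k^{pq})=(-1)^k\delta_{jk}.$$
For $I\subset[n]$, let $\bar I$ be its complement, and let $f_I$ and $e_I$ be the wedge products in increasing order.

**Lemma 4.** Let $pq$ be an arc of $T$, with its endpoints in either order. The forms $f_k^{pq}$ are a basis. If $N$ is the set of slots with $z_p\ge\alpha$, then
$$v^{\alpha p}=\pm\frac{X_{pq}}{R(p,q;\alpha)}\,e^{pq}_{\bar N}.$$
Moreover, $\det e^{pq}_{[n]}=\pm1/X_{pq}$ and $f^{pq}_{[n]}=\pm X_{pq}\det$.

*Proof.* We have $f_z(v_{p,i})=0$ for $i\le z_p$, and $f_z(v_{p,z_p+1})=\pm\Delta_{z+p}$. So the matrix $(f_z(v_{p,i}))$ is triangular and invertible.

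The vectors $v_{p,1},\dots,v_{p,\alpha}$ lie in the span of the $e_k$ with $k\in\bar N$. Their determinant in that basis is $\pm\prod_{i=1}^\alpha\Delta_{ip+(n-i)q}=\pm X_{pq}/R(p,q;\alpha)$. The last two formulas follow from the case $\alpha=n$. ∎

Fix a triangle $t$ with vertices $p<q<r$. Let $H(I,J,K)$ be $H_t$ together with connectors in the slots $I$ of $pq$, $J$ of $qr$ and $K$ of $pr$. For this graph put
$$Z(I,J,K)=\sum_{M\text{ perfect matching}}\mathrm{wt}(M),\qquad W(I,J,K)=\sum_{D\text{ admissible}}2^{\ell(D)}\mathrm{wt}(D).$$

In a perfect matching of $H([n],\emptyset,\emptyset)$, the black honeycomb vertices are matched with the white vertices having $z_r\ge1$. Comparing the sums of the $r$-coordinates forces every $b$ to be matched with $b+r$. So the matching is unique. The same argument applies to the other two sides. In particular,
$$Z([n],\emptyset,\emptyset)=X_tX_{pq},\qquad Z(\emptyset,[n],\emptyset)=X_tX_{qr}.\tag{2}$$

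**Lemma 5.** For $I,J\subset[n]$,
$$f^{pq}_I\wedge f^{qr}_J=\sum_{|K|=|I|+|J|}\frac{Z(I,J,\bar K)}{X_tX_{pr}}\,f^{pr}_K .$$

*Proof.* Let $b$ be a black vertex of $H_t$, and put $\nu_s=(-1)^{b_1+\dots+b_s}v_{s,b_s+1}$. Then $v^{b+s}=\nu_s\wedge v^b$, and $v^{b+s+s'}=\nu_s\wedge\nu_{s'}\wedge v^b$ for $s<s'$. Apply Cramer's rule to $\nu_p,\nu_q,\nu_r$ in the two-dimensional quotient by the factors of $v^b$. This gives
$$f_{b+q}=\frac{x_{b+q+r}}{x_{b+p+r}}\,f_{b+p}+\frac{x_{b+p+q}}{x_{b+p+r}}\,f_{b+r}.$$

Draw arrows $b+q\to b+p$ and $b+q\to b+r$, weighted by these two coefficients. This is a planar acyclic network on the white vertices, and its sinks are the slots of $pr$. The coefficient of $f_k^{pr}$ in $f_z$ is the total weight of the paths from $z$ to sink $k$.

The sources $I$, followed by $J$, lie in order along the boundary from $p$ through $q$ to $r$. By the Lindström–Gessel–Viennot lemma, the coefficient of $f_K^{pr}$ in $f_I^{pq}\wedge f_J^{qr}$ is the total weight of the vertex-disjoint path families from these sources to $K$. (If the corner at $q$ belongs to both $I$ and $J$, both sides of the lemma vanish.)

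Given such a family, match $b$ with $b+q$ if $b+q$ lies on no path. Otherwise match $b$ with the successor of $b+q$ on its path. The white vertices left over are the sources and the unused sinks, and we match them with their connectors.

This is a bijection onto the perfect matchings of $H(I,J,\bar K)$. Its inverse draws an arrow from $b+q$ to the partner of $b$ whenever the two differ. The bijection multiplies weights by $\prod_bx_{b+p+r}=X_tX_{pr}$. ∎

The next lemma is the key step. It says that the wedge product also has positive structure constants in the dual bases.

**Lemma 6.** For $I,J\subset[n]$,
$$e^{qr}_J\wedge e^{pq}_I=\sum_{|K|=|I|+|J|}\frac{W(\bar I,\bar J,K)}{X_t^2X_{pq}X_{qr}}\,e^{pr}_K .$$

*Proof.* Write $f_i^{pq}=\sum_k\Lambda_{ik}f_k^{pr}$. Then $e_i^{pq}=\sum_k(-1)^{i+k}(\Lambda^{-1})_{ki}\,e_k^{pr}$. By Jacobi's complementary minor identity, the coefficient of $e^{pr}_{K_1}$ in $e_I^{pq}$ is $\det\Lambda_{\bar I,\bar K_1}/\det\Lambda$. Lemma 5 and (2), applied to both $pq$ and $qr$, now give
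$$e_I^{pq}=\sum_{K_1}\frac{Z(\bar I,\emptyset,K_1)}{X_tX_{pq}}\,e^{pr}_{K_1},\qquad e_J^{qr}=\sum_{K_2}\frac{Z(\emptyset,\bar J,K_2)}{X_tX_{qr}}\,e^{pr}_{K_2}.$$
It remains to prove that
$$\sum_{K=K_1\sqcup K_2}(-1)^{\mathrm{inv}}\,Z(\bar I,\emptyset,K_1)\,Z(\emptyset,\bar J,K_2)=W(\bar I,\bar J,K),\tag{3}$$
where $\mathrm{inv}$ counts the pairs $(k_2,k_1)\in K_2\times K_1$ with $k_2>k_1$.

Superimpose two matchings from the left side, coloured $1$ and $2$. The result is a cover $D$ of $H(\bar I,\bar J,K)$. The terms that produce a given $D$ correspond to the alternating colourings of its paths and cycles in which the edges at connectors of $\bar I$ have colour $1$ and those at connectors of $\bar J$ have colour $2$. The set $K_i$ is recovered as the set of connectors of $K$ whose edge has colour $i$.

All connectors are black, so the two end edges of a path have different colours. There are three cases.

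*Some path has both ends in $\bar I$, or both ends in $\bar J$.* Then there is no colouring.

*Some path has both ends in $K$.* Fix one such path, with ends $k$ and $k'$. By planarity, the connectors of $K$ strictly between $k$ and $k'$ are joined among themselves, so their number is even. Swapping the colours on this path exchanges $k$ and $k'$ between $K_1$ and $K_2$. Up to a constant, $\mathrm{inv}$ is the sum of the positions in $K$ of the elements of $K_2$. So the swap changes its parity, and the contributions of $D$ cancel.

*The cover $D$ is admissible.* Every path has an end in $\bar I$ or $\bar J$, and has exactly one allowed colouring. The set $K_2$ consists of the connectors joined to the side $pq$, and $K_1$ of those joined to $qr$. By planarity $K_2$ precedes $K_1$, so $\mathrm{inv}=0$. Each cycle has two colourings, so $D$ contributes $2^{\ell(D)}\mathrm{wt}(D)$.

This proves (3). ∎

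## 4. Proof of Theorem 1(a) and (b)

To fix signs we use a point at which all the $\Delta_a$ are positive. Let $c(s)=(1,s,\dots,s^{n-1})$. Choose real numbers $s_1<\dots<s_m$ and $\lambda_p>0$, and put
$$v_{p,i}=\lambda_p^{\,n+1-2i}\,c^{(i-1)}(s_p)/(i-1)!.$$
The confluent Vandermonde determinant gives
$$\Delta_a=\prod_{p<q}\big(\lambda_p\lambda_q(s_q-s_p)\big)^{a_pa_q}>0,\tag{4}$$
and in particular $\Delta_{np}=1$. It therefore suffices to prove (a) and (b) up to one overall sign.

Call $pr$ the *base* of a triangle $p<q<r$. Each diagonal is the base of one adjacent triangle and a non-base side of the other. The side $1m$ is a base, and no other boundary side is.

Let $N_p$ be the set of slots of $pp^+$ with $z_p\ge a_p$, and put $V_p=v_{p,1}\wedge\dots\wedge v_{p,a_p}$. By Lemma 4,
$$V_p=\pm\frac{X_{pp^+}}{R_p}\,e^{pp^+}_{\bar N_p}.\tag{5}$$

**Part (a).** For an arc $pr$ of $T$ with $p<r$, put $U_{pr}=V_{r-1}\wedge\dots\wedge V_p$. Then $U_{pr}=U_{qr}\wedge U_{pq}$ for every triangle $p<q<r$, and $\Delta_a=\pm\det(V_m\wedge U_{1m})$.

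Starting from (5), apply Lemma 6 once in each triangle to expand $U_{1m}$ in the basis $e_K^{1m}$. By (5), only $K=N_m$ survives the wedge product with $V_m$. By Lemma 4,
$$\det(V_m\wedge e^{1m}_{N_m})=\pm1/R_m.$$
Each factor $X_{pp^+}$ with $p<m$ in (5) cancels against a denominator from Lemma 6. We obtain
$$\Delta_a=\pm\frac1{C_a}\sum_{(K_d)}\ \prod_tW_t .$$

Here one subset $K_d\subset[n]$ is chosen for each diagonal $d$, and $W_t$ is the sum $W$ for the triangle $t$ with the following connectors. The triangle with base $d$ receives $K_d$, and the other triangle at $d$ receives $\bar K_d$. A triangle with a boundary side $pp^+$ receives $N_p$ there.

Choosing the sets $K_d$ and an admissible cover in each triangle is the same as choosing an admissible cover of $G_a$. Weights multiply and numbers of cycles add. This proves (a). ∎

**Part (b).** Put $\omega_p=f^{pp^+}_{N_p}$ and $\omega_q=f^{qq^+}_{N_q}$. They have degrees $n-k$ and $k$. Run the same recursion with Lemma 5 in place of Lemma 6, using the empty set on all other boundary sides. Since $f^{1m}_{[n]}=\pm X_{1m}\det$, we get
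$$\omega_p\wedge\omega_q=\pm\frac{\sum_M\mathrm{wt}(M)}{\prod_tX_t\prod_dX_d}\,\det.\tag{6}$$

For any $(n-k)$-vector $\theta$ we have $\omega_p(\theta)=\pm R_p\det(V_p\wedge\theta)$. Indeed, by (5) and Lemma 4, both sides vanish on $e^{pp^+}_L$ for $L\ne N_p$, and both equal $\pm1$ for $L=N_p$. The analogous identity holds for $q$.

The factors of $\omega_p$ vanish on the factors of $V_p$. Hence
$$(\omega_p\wedge\omega_q)(V_p\wedge V_q)=\pm\,\omega_p(V_q)\,\omega_q(V_p)=\pm R_pR_q\Delta_a^2 .$$
Evaluating (6) on $V_p\wedge V_q$ and dividing by $\Delta_a$ proves (b). ∎

We also obtain the number of terms of every mixed determinant. This extends the term counts of [DI].

**Corollary 7.** Let $\kappa_{pq}$ be the number of perfect matchings of the snake graph of $pq$, with $\kappa_{pq}=1$ for arcs of $T$. Then
$$\sum_D2^{\ell(D)}=\prod_{p<q}\kappa_{pq}^{\,a_pa_q}.$$

*Proof.* Put $\zeta_1=(1,0)$ and $\zeta_m=(1,1)$, and put $\zeta_q=\zeta_p+\zeta_r$ for each triangle $p<q<r$. Then $\det(\zeta_p,\zeta_q)=1$ for every arc $p<q$ of $T$. So $\det(\zeta_p,\zeta_q)=\kappa_{pq}$ for all $p<q$, by [MS]. Write $\zeta_p=\lambda_p(1,s_p)$. By (4), all the $x_u$ equal $1$ at the corresponding point, and Theorem 1(a) gives the claim. ∎

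## 5. Heights and the proof of Theorem 1(c)

**Lemma 8.** Each model has exactly one packed configuration $D_-$. For the packed admissible cover, $\ell(D_-)=0$ and $\mathrm{wt}(D_-)/C_a=\mu_a$.

*Proof.* Counting black and white vertices shows that each triangle receives $2n$ connectors in a cover, and $n$ in a perfect matching. The dual graph of $T$ is a tree. So the number received along each side of each triangle is determined by the numbers of boundary connectors.

Consider covers. Along the clockwise side from $p$ to $q$ of $t$, this number is $n-a^t_p$. Indeed, these values sum to $2n$ around each triangle, sum to $n$ across each diagonal, and are correct on the boundary.

A packed admissible cover is therefore a choice, for each $t$, of an admissible cover for the polygon $t$ and the multi-index $a^t$. By Theorem 1(a) applied to $t$, these local covers satisfy
$$\sum 2^{\ell}\,\mathrm{wt}=x_{a^t}\,X_t^2\prod_{p\to q}R(p,q;a^t_p),$$
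where the product is over the three clockwise sides. The right side is a monomial with coefficient $1$. So there is exactly one local cover, and it has no cycles.

For a diagonal $d=pq$ we have
$$R(p,q;\alpha)\,R(q,p;n-\alpha)=X_d/x_{\alpha p+(n-\alpha)q}.$$
Multiplying over all triangles now gives $\mathrm{wt}(D_-)=C_a\mu_a$.

For perfect matchings, the number received along the side from $p$ to $q$ is the number of boundary connectors met when going clockwise from $p$ to $q$ around $P$. If $a^t$ is supported on two vertices, the local graph is $G'_{a^t}$ for the polygon $t$. It has exactly one perfect matching, by Theorem 1(b). Otherwise all $n$ connectors lie on one side of $t$, and the matching is unique by the argument for (2). ∎

The two edges of the face $u=b+p+q$ at $b$ have weights $x_{b+q+r}$ and $x_{b+p+r}$. Comparing with the definition of the quiver gives $\mathrm{wt}(\partial_u)=\hat x_u$. Thus
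$$\mathrm{wt}(D)=\mathrm{wt}(D_-)\prod_u\hat x_u^{\,h_u(D)}.\tag{7}$$

**Lemma 9.** On a polygon, the monomials $\hat x_u$, for $u$ mutable, are multiplicatively independent.

*Proof.* Suppose that $\sum_uB_{vu}h_u=0$ for every lattice point $v$, where $h$ is zero at frozen points. Choose a triangle $\{p,q,r\}$ whose sides $pq$ and $pr$ lie on the boundary. We show by induction on $j$ that $h$ vanishes at its lattice points with $u_q\le j$. This holds for $j=0$.

Let $b$ be a black vertex of this triangle with $b_q=j$. The point $v=b+p+r$ lies in no other triangle. Its only neighbours with $q$-coordinate greater than $j$ are $b+p+q$ and $b+q+r$. The equation at $v$ therefore says that $h_{b+p+q}=h_{b+q+r}$. So $h$ is constant on the row $u_q=j+1$. This row meets $pq$, so the constant is $0$.

Thus $h$ vanishes on the whole triangle. Remove the triangle and use induction on $m$. ∎

By (7) and Lemma 9, the weight of a configuration determines its heights, and hence the configuration. This proves Theorem 1(c). ∎

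## 6. Proof of Theorem 2

### 6.1 Polygons

For either model on a polygon $P$, put
$$\Phi(y)=\sum_D2^{\ell(D)}y^{h(D)},$$
with $\ell=0$ for perfect matchings. Let $\mu_-$ be $\mathrm{wt}(D_-)$ divided by $C_a$ or $C'_a$, according to the model. By (7), the expression to which $\pi$ is applied in Theorem 2 is
$$E_P=\mu_-\,\Phi(y\hat x).$$

**Proposition 10.** Let $\xi$ be a cluster variable or frozen variable of $\mathcal A_n(T)$ on a polygon, with $\xi|_{y=1}=\Delta_a$. Then $\xi=E_P$, and $\Phi$ is the $F$-polynomial of $\xi$. In particular, all heights are nonnegative.

*Proof.* We first consider heights on diagonals. Let $pq$ be a diagonal, and let $t$ be the adjacent triangle with clockwise vertices $(p,q,r)$. On the edge joining the connector $z$ to $H_t$, the function $D-D_-$ takes the value
$$h_{z+p}(D)-h_{z+q}(D),\tag{8}$$
where $h_{np}=h_{nq}=0$.

Let $u$ be a lattice point on $pq$, and sum (8) over the slots with $z_p<u_p$. The sum telescopes to $h_u(D)$. So $h_u(D)$ is the number of these connectors that $D$ matches into $t$, minus the same number for $D_-$. Both configurations match equally many connectors of $pq$ into $t$, and $D_-$ uses those nearest to $p$. Hence $h_u(D)\ge0$ for every $u$ on a diagonal.

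Now write $\xi=\mu F(y\hat x)$ as in (F2). Theorem 1 gives $\mu F(\hat x)=\mu_-\Phi(\hat x)$. Since $F$ has constant term $1$, Lemma 9 shows that for some configuration $D_0$,
$$\mu=\mu_-\hat x^{h(D_0)},\qquad \Phi=y^{h(D_0)}F.$$
Since $F$ is a polynomial, $h(D_0)\le h(D_-)=0$ in every coordinate. So $h(D_0)$ vanishes on all diagonals.

By (8), $D_0$ and $D_-$ agree at all connectors. Thus $D_0$ is packed, and $D_0=D_-$ by Lemma 8. Hence $\mu=\mu_-$ and $F=\Phi$. ∎

Suppose $a$ is supported on two or three vertices. Then it is a lattice point of some triangulation of $P$, so Proposition 10 applies by (F1). In particular, the two models give the same $E_P$ when both are defined.

Moreover, $E_P$ does not change when $P$ is enlarged. To see this, attach a triangle $t$ along a boundary side $d$. Then $a^t=a^d$, so $\mu_a$ is unchanged. The function $\Delta_a$ and the old monomials $\hat x_u$ are unchanged too. Lemma 9 for the larger polygon shows that $\Phi$ is unchanged.

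### 6.2 The universal cover

Consider the seed with principal coefficients on $\widetilde T$. It is infinite but locally finite. For each mutation at a vertex $k$ in the sequence from $T$ to $T'$, mutate at all lifts of $k$ simultaneously.

Each lift lies in the interior of its own lifted quadrilateral. By (F1), its neighbours other than $y$-vertices lie in that closed quadrilateral. So distinct lifts are not adjacent, and their mutations commute. The seed remains locally finite and invariant under deck transformations.

After one such step, the variable and the matrix column at a vertex depend only on the previous variables and columns at that vertex and its neighbours. By induction, any given variable or column can be computed in every sufficiently large polygon $P'$, by performing only the mutations inside $P'$. This has two consequences.

1. The $y$-entries of each column have a common sign, by (F2).
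2. The final variable with label $a$ is a cluster variable (or frozen variable) of $P'$. By (F1) and (1), it specializes to $\Delta_a$ at $y=1$. By §6.1, it equals $E_{P'}=E_P$.

### 6.3 Descent to the surface

Let $\widetilde B$ and $B$ be the current extended exchange matrices on the cover and on $S$, including the $y$-rows. We show by induction that $\pi$ sends the variables on the cover to the variables on $S$, and that
$$B_{ij}=\sum_{\tilde\imath\mapsto i}\widetilde B_{\tilde\imath\tilde\jmath}\qquad\text{for any lift }\tilde\jmath\text{ of }j.\tag{9}$$
Both statements hold initially.

Let $k$ be the next vertex to be mutated, and fix a lift $\tilde k$. We claim that for each $i$, the nonzero entries $\widetilde B_{\tilde\imath\tilde k}$ with $\tilde\imath\mapsto i$ have a common sign. For the $y$-rows this is consequence 1.

For the other rows, use the notation of (F1). Two distinct neighbours of $\tilde k$ can have the same image only if they lie on two sides of the quadrilateral that are glued in $S$. A neighbour in one direction can lie only on $pq$ or $rs$, and a neighbour in the other direction only on $qr$ or $ps$. So opposite signs would require two adjacent sides to be glued. That would give a self-folded triangle before or after the flip, which is excluded. This proves the claim.

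Write $[c]_+=\max(c,0)$. The claim and (9) give
$$\sum_{\tilde\imath\mapsto i}[\pm\widetilde B_{\tilde\imath\tilde k}]_+=[\pm B_{ik}]_+ .$$
So $\pi$ sends the exchange relation at $\tilde k$ to the exchange relation at $k$.

By skew-symmetry and invariance under deck transformations, we also have $\sum_{\tilde k\mapsto k}[\pm\widetilde B_{\tilde k\tilde\jmath}]_+=[\pm B_{kj}]_+$. For $i,j\ne k$, the new entry on the cover is
$$\widetilde B_{\tilde\imath\tilde\jmath}+\sum_{\tilde k\mapsto k}\Big([\widetilde B_{\tilde\imath\tilde k}]_+[\widetilde B_{\tilde k\tilde\jmath}]_+-[-\widetilde B_{\tilde\imath\tilde k}]_+[-\widetilde B_{\tilde k\tilde\jmath}]_+\Big).$$
Its sum over $\tilde\imath\mapsto i$ is
$$B_{ij}+[B_{ik}]_+[B_{kj}]_+-[-B_{ik}]_+[-B_{kj}]_+,$$
which is the new entry on $S$. If $i=k$ or $j=k$, both sides of (9) change sign. This completes the induction.

Hence $\xi=\pi(E_P)$. Setting all $x_u=1$ gives the $F$-polynomial. Setting all $y_u=0$ leaves only the term of $D_-$, which is $\pi(\mu_a)$ by Lemma 8, and this gives the $g$-vector. ∎

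## 7. Proof of Proposition 3

Let $(p,q,r)$ run over the cyclic rotations of $(2,4,6)$. Write $v_p=v_{p,1}$, and write multi-indices as words, so that $x_{ppq}=x_{2p+q}$. Put $\rho_p=x_{ppr}/x_{ppq}$ and
$$\sigma_p=\hat x_{ppq}=\frac{x_{pqr}\,x_{ppp^+}}{x_{ppr}\,x_{pp^+q}},\qquad \tau_q=\hat x_{pqq}=\frac{x_{qqr}\,x_{pp^+q}}{x_{pqr}\,x_{p^+qq}},\qquad \eta=\hat x_{246}=\rho_2\rho_4\rho_6 .$$

Cramer's rule gives
$$x_{pqr}\,v_{p^+}=\Delta_{p^+qr}\,v_p+\Delta_{pp^+r}\,v_q-x_{pp^+q}\,v_r.$$
Apply (1) to the quadrilateral $(p,p^+,q,r)$, with $b=q$ and with $b=p$. This gives
$$v_{p^+}=\frac{x_{p^+qq}}{x_{pqq}}\Big((1+\tau_q)\,v_p+\rho_p\rho_q\tau_q(1+\sigma_p)\,v_q-\rho_q\tau_q\,v_r\Big).$$
Taking the determinant of these three vectors shows that $\Delta_{135}$ is a Laurent monomial times
$$F=\prod_p(1+\tau_p)+\eta\Big(\sum_p\tau_q\tau_r(1+\tau_p)(1+\sigma_p)-\tau_2\tau_4\tau_6\Big)+\eta^2\prod_p\tau_p(1+\sigma_p).$$
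By (F2) and Lemma 9, this is the $F$-polynomial, written in the variables $\sigma_p,\tau_p,\eta$.

Suppose that $F$ enumerates the order ideals of a labelled poset. Its degrees show that two elements are labelled $\eta$, and that one element is labelled $\sigma_p$ for each $p$.

The least $\eta$-degree of a term containing $\sigma_p$ is $1$. So the principal ideal of the element labelled $\sigma_p$ contains exactly one element labelled $\eta$. Two of these three principal ideals contain the same one. Their union is an order ideal whose monomial has $\eta$-degree $1$ and contains two different $\sigma$'s. But $F$ has no such term. ∎

In this example $F$ has $25$ terms with coefficient $1$ and one further term, $2\eta\tau_2\tau_4\tau_6$. That term comes from the cover with a cycle around the central hexagonal face. The total is $27=3^3$, as Corollary 7 predicts.
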